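\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem*{problem}{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}

\begin{document}

\title[A short proof of a gap theorem in space forms]{A short proof of the gap theorem for complete hypersurfaces with constant mean curvature in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete hypersurface of dimension $n\geq4$ in a space form of curvature $c$. Suppose that its scalar curvature and its mean curvature $H\neq0$ are constant, and that $c+H^2>0$. Write $S$ for the squared norm of the second fundamental form, and $\alpha_k$ for the value of $S$ on the standard product with mean curvature $H$ and a factor of dimension $k$ (defined in Section 1). Gu, Lei and Xu proved that $S$ omits an explicit interval above $\alpha_1$. We give a short proof of their theorem in which the numerical estimates are replaced by one factorization. The same proof shows that $S$ omits the whole interval $(\alpha_1,\alpha_2)$, which is optimal. We also settle their open problem on closed hypersurfaces in the sphere.
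\end{abstract}

\maketitle

\section{Introduction}

By the work of Simons \cite{Simons}, Lawson \cite{Lawson} and Chern--do Carmo--Kobayashi \cite{CdK}, the great spheres and the Clifford tori are the only closed minimal hypersurfaces of $\Sph^{n+1}$ on which the squared norm $S$ of the second fundamental form is at most $n$. Chern conjectured that the constant values of $S$ on closed minimal hypersurfaces form a discrete set. Peng and Terng \cite{PT} found a gap above $n$. It was widened by Yang--Cheng \cite{YC} and Suh--Yang \cite{SY}, and recently in \cite{Chen,CLWY,LXXZ}.

The same question can be asked when the mean curvature $H$ is a nonzero constant. Let $\F^{n+1}(c)$ be the simply connected space form of curvature $c$, and assume $c+H^2>0$. For $1\leq k\leq n-1$, the standard product
\[
M_k=\F^{n-k}(c+\lambda_k^2)\times\F^{k}(c+c^2\lambda_k^{-2}),\qquad
\lambda_k=\frac{n|H|+\sqrt{n^2H^2+4k(n-k)c}}{2(n-k)},
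\]
has mean curvature $|H|$ in $\F^{n+1}(c)$, and on it $S$ equals
\[
\alpha_k=nc+\frac{n^3}{2k(n-k)}H^2-\frac{n(n-2k)}{2k(n-k)}\sqrt{n^2H^4+4k(n-k)cH^2}.
\]
We put $\mathring\alpha_k=\alpha_k-nH^2$. The numbers $\alpha_1$ and $\mathring\alpha_1$ are called $\alpha(n,H,c)$ and $\mathring\alpha(n,H,c)$ in \cite{GLX}. Hypersurfaces are connected and immersed, and ``$M$ is $M_k$'' is understood up to a covering and a rigid motion.

Cheng--Nakagawa \cite{CN} and Xu \cite{Xu} showed that a closed hypersurface of $\Sph^{n+1}$ with constant mean curvature and $S\leq\alpha_1$ is totally umbilical or a Clifford torus. Gu, Lei and Xu \cite[Theorem 2]{GLX} obtained a gap on the other side of $\alpha_1$.

\begin{thmA}\label{thmGLX}
Let $n\geq4$, and let $M^n$ be a complete hypersurface of $\F^{n+1}(c)$ whose scalar curvature and mean curvature $H\neq0$ are constant, with $c+H^2>0$. Put $B_n=\frac15$ if $n\leq20$ and $B_n=\frac{49}{250}$ if $n>20$. If
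\[
0\leq S-\alpha_1\leq B_n\min\Bigl\{\frac{nH^2}{n-1},\,\mathring\alpha_1\Bigr\},
\]
then $S=\alpha_1$ and $M$ is $M_1$.
\end{thmA}

They also raised the following question.

\begin{problem}
Let $n\geq4$, and let $M^n\subset\Sph^{n+1}$ be closed, with constant scalar curvature and constant $H\neq0$. Does $\alpha_1\leq S\leq\alpha_2$ force $M$ to be $M_1$ or $M_2$?
\end{problem}

The proof of Theorem \ref{thmGLX} in \cite{GLX} measures the deviation of the principal curvatures from those of $M_1$ by three auxiliary functions. These are compared with each other, then bounded numerically in two ranges of $n$, and the bounds are carried through an estimate for the Laplacian of the smallest principal curvature. Nistor \cite{Nistor} shortened the argument somewhat in the biharmonic case $c=1$, $S=n$, keeping the three functions and refining the numerical bounds by computer.

Our proof needs neither the auxiliary functions nor any numerical bounds, and it gives more.

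\begin{theorem}\label{thm1}
Let $n\geq4$, and let $M^n$ be a closed hypersurface of $\Sph^{n+1}$ whose scalar curvature and mean curvature $H\neq0$ are constant. If $\alpha_1\leq S\leq\alpha_2$, then $M$ is $M_1$ or $M_2$.
\end{theorem}

Apart from the endpoint $S=\alpha_2$, this is a special case of the main theorem.

\begin{theorem}\label{thm2}
Let $n\geq4$, and let $M^n$ be a complete hypersurface of $\F^{n+1}(c)$ whose scalar curvature and mean curvature $H\neq0$ are constant, with $c+H^2>0$. If $\alpha_1\leq S<\alpha_2$, then $S=\alpha_1$ and $M$ is $M_1$. In particular, this conclusion holds if
\[
0\leq S-\alpha_1\leq\min\Bigl\{\frac{nH^2}{n-1},\,\mathring\alpha_1\Bigr\}.
\]
\end{theorem}

\begin{remark}
Thus Theorem \ref{thmGLX} holds with $1$ in place of $B_n$. When $c>0$ the minimum equals $\frac{nH^2}{n-1}$ (Lemma \ref{width}), so \cite[Theorem 1]{GLX} follows as well. The example $M_2$ shows that $\alpha_2$ cannot be increased. The journal version of \cite{GLX}, of which we have seen only the abstract, states a gap $C_nH^2$ in the sphere. Because of $M_2$, no such gap can exceed the one in Theorem \ref{thm2}.
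\end{remark}

The idea is to normalize the shape operator by the roots of the quadratic in Simons' identity, instead of by its trace and norm. This produces a Codazzi tensor $Y$ with
\[
\Delta Y=\kappa(Y-Y^2),\qquad \tr Y=\tr Y^2=m,
\]
where $\kappa>0$ and $m$ are constants, and $m=k$ exactly when $S=\alpha_k$. The parameters $n$, $H$ and $c$ then play no further role. If $m<2$, the largest eigenvalue $a$ of $Y$ is simple and at least $1$, and it satisfies $\Delta a\leq-\frac{\kappa}{3}(a-1)^2$.

The plan of applying the Omori--Yau principle to a simple extreme principal curvature is due to Gu, Lei and Xu, and so is the computation in Lemma \ref{eigen}, which we reprove. The new ingredients are the normalization and Lemma \ref{key}. In the minimal case, Chen \cite[Section 5]{Chen} locates the principal curvatures near the roots of a different quadratic, whose coefficients vary with the point.

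\section{Hypersurfaces with constant mean curvature}

Let $M^n\subset\F^{n+1}(c)$ have constant scalar curvature and constant mean curvature $H\neq0$, with $c+H^2>0$. Choose the unit normal so that $H>0$, and let $A$ be the shape operator. By the Gauss equation, $S=\tr A^2$ is constant and the Ricci curvature is bounded below. We write $\mathring S=S-nH^2$.

We use three classical facts.

\smallskip
(a) \emph{Simons' identity} \cite{Simons,NS}. Since $H$ is constant,
\[
\Delta A=Q(A),\qquad\text{where}\quad Q(t)=nHt^2+(nc-S)t-ncH.
\]

(b) \emph{The Omori--Yau principle} \cite{Omori,Yau}. Let $f$ be a $C^2$ function bounded below on a complete manifold with Ricci curvature bounded below. Then there are points $x_j$ with $f(x_j)\to\inf f$ and $\liminf\Delta f(x_j)\geq0$.

\smallskip
(c) \emph{Two constant principal curvatures} \cite{Cartan}, \cite[Chapter 3]{CR}. A complete hypersurface of $\F^{n+1}(c)$ with constant principal curvatures $\lambda\neq\mu$, of multiplicities $n-k$ and $k$, is the standard product $\F^{n-k}(c+\lambda^2)\times\F^k(c+\mu^2)$.

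\smallskip
For $1\leq k\leq n-1$, the equation
\begin{equation}\label{alphak}
s+(n-2k)H\sqrt{\frac{ns}{k(n-k)}}=n(c+H^2)
\end{equation}
is quadratic in $\sqrt s$. Its only positive root is
\[
\sqrt s=\sqrt{\frac{n}{4k(n-k)}}\Bigl(\sqrt{n^2H^2+4k(n-k)c}-(n-2k)H\Bigr),
\]
and squaring gives $s=\mathring\alpha_k$. In particular $\mathring\alpha_k>0$.

Assume from now on that $S\geq\alpha_1$. Then $Q(H)=-H\mathring S<0$, so $Q$ has real roots $\mu<H<\lambda$. Define
\[
Y=\frac{\lambda I-A}{\lambda-\mu},\qquad \kappa=nH(\lambda-\mu)>0,\qquad
m=\tr Y=\frac{n(\lambda-H)}{\lambda-\mu}\in(0,n).
\]
Since $Q(A)=nH(A-\lambda I)(A-\mu I)$, Simons' identity becomes
\begin{equation}\label{LapY}
\Delta Y=\kappa(Y-Y^2).
\end{equation}
Let $y_1\geq\dots\geq y_n$ be the eigenvalues of $Y$. As $m$ is constant, the trace of \eqref{LapY} gives $\tr Y^2=m$. Hence $0=\frac12\Delta\tr Y^2=|\nabla Y|^2+\kappa\tr(Y^2-Y^3)$. Therefore
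\begin{equation}\label{moments}
\sum_i y_i^2=m,\qquad w:=\sum_i y_i^2(y_i-1)=\frac{|\nabla Y|^2}{\kappa}\geq0.
\end{equation}

\begin{lemma}\label{dictionary}
For $1\leq k\leq n-1$, the numbers $m-k$ and $S-\alpha_k$ have the same sign. If $M$ is complete and $Y$ is everywhere a projection of rank $k$, then $M$ is $M_k$.
\end{lemma}

\begin{proof}
Put $d=\lambda-\mu$, so that $\lambda-H=md/n$ and $H-\mu=(n-m)d/n$. Computing $Q(H)$ and $Q'(H)$ from the coefficients of $Q$ and from its roots, we find
\[
n\mathring S=m(n-m)d^2,\qquad n(c+H^2)-\mathring S=(n-2m)Hd.
\]
Hence
\[
\frac{n(c+H^2)-\mathring S}{H\sqrt{n\mathring S}}=\frac{n-2m}{\sqrt{m(n-m)}}.
\]
The left side is strictly decreasing in $\mathring S$, and the right side is strictly decreasing in $m$. By \eqref{alphak}, the pair $(\mathring S,m)=(\mathring\alpha_k,k)$ satisfies this relation. This proves the first claim.

If $Y$ is a projection of rank $k$, the principal curvatures are $\lambda$ and $\mu$, with multiplicities $n-k$ and $k$. From $\lambda\mu=-c$ and $(n-k)\lambda+k\mu=nH$, we see that $\lambda$ is a root of $(n-k)t^2-nHt-kc$. This polynomial is negative at $t=H$, and $\lambda>H$, so $\lambda$ is its larger root $\lambda_k$. Now apply (c).
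\end{proof}

\begin{lemma}\label{eigen}
Write $a=y_1$ and $b=y_2$. Wherever $a>b$, the function $a$ is smooth and
\[
\Delta a\leq-\kappa a(a-1)+\frac{2\kappa w}{3(a-b)}.
\]
\end{lemma}

\begin{proof}
A simple eigenvalue is smooth and has a smooth local unit eigenvector field $u$. At a given point take an orthonormal basis with $e_1=u$ and $Ye_i=y_ie_i$. By the Codazzi equation, $Y_{ijl}=\langle(\nabla_lY)e_i,e_j\rangle$ is totally symmetric. Differentiating $Yu=au$ and $|u|=1$ gives
\[
\nabla_ia=\langle(\nabla_iY)u,u\rangle,\qquad
\nabla_iu=\sum_{j\geq2}\frac{Y_{1ij}}{a-y_j}\,e_j.
\]
Differentiating the first identity again and using \eqref{LapY}, we obtain
\[
\Delta a=\kappa(a-a^2)+2\sum_i\sum_{j\geq2}\frac{Y_{1ij}^2}{a-y_j}.
\]
Here $a-y_j\geq a-b$. Also $3\sum_i\sum_{j\geq2}Y_{1ij}^2\leq|\nabla Y|^2=\kappa w$, because the left side is the sum of those terms of $|\nabla Y|^2$ in which exactly one or exactly two indices equal $1$.
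\end{proof}

\section{Two algebraic inequalities}

The first inequality is the main step of the proof.

\begin{lemma}\label{key}
Let $a=y_1\geq b=y_2\geq\dots\geq y_n$ be real numbers with $0<\sum_iy_i^2\leq2$ and $w=\sum_iy_i^2(y_i-1)\geq0$. Then $a\geq1$. If moreover $|b|<1$, then
\[
w\leq(a-1)(a-b)\Bigl(a+\frac12\Bigr).
\]
\end{lemma}

\begin{proof}
If $a<1$, no term of $w$ is positive and at least one is negative, which is impossible. Now let $|b|<1$. The terms with $i\geq3$ are nonpositive, so $w\leq a^2(a-1)-b^2(1-b)$. Multiply by $1+b$ and use $1-b^2\geq a^2-1$:
\[
(1+b)w\leq a^2(a-1)(1+b)-b^2(a^2-1)=(a-1)(a-b)\bigl(a(1+b)+b\bigr).
\]
Divide by $1+b$, and note that $\frac{b}{1+b}\leq\frac12$.
\end{proof}

The second inequality serves only to compare our interval with that of Theorem \ref{thmGLX}.

\begin{lemma}\label{width}
Let $n\geq4$ and $G=\frac{nH^2}{n-1}$. Then $\alpha_2-\alpha_1>\min\{G,\mathring\alpha_1\}$. If $c>0$, then $\mathring\alpha_1>G$.
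\end{lemma}

\begin{proof}
For $k=1$ and $k=2$, equation \eqref{alphak} reads
\[
\mathring\alpha_1+(n-2)\sqrt{G\mathring\alpha_1}=nc+(n-1)G
=\mathring\alpha_2+(n-4)\sqrt{\tfrac{n-1}{2(n-2)}\,G\mathring\alpha_2}.
\]
The first equality shows that $\mathring\alpha_1>G$ when $c>0$. If $\mathring\alpha_2>2\mathring\alpha_1$, then $\alpha_2-\alpha_1>\mathring\alpha_1$. Otherwise, since $(n-4)\sqrt{\frac{n-1}{n-2}}\leq\frac{(n-4)(n-1)}{n-2}<n-3$, we get
\[
\alpha_2-\alpha_1>(n-2)\sqrt{G\mathring\alpha_1}-(n-3)\sqrt{G\mathring\alpha_1}\geq\min\{G,\mathring\alpha_1\}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{width}, it suffices to treat $\alpha_1\leq S<\alpha_2$. By Lemma \ref{dictionary}, this means $1\leq m<2$. From \eqref{moments} and Lemma \ref{key} we have, at every point,
\[
a\geq1,\qquad |y_i|\leq\sqrt{m-1}<1\quad(i\geq2).
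\]
So $a$ is a simple eigenvalue everywhere, and Lemmas \ref{eigen} and \ref{key} give
\begin{equation}\label{main}
\Delta a\leq-\kappa a(a-1)+\frac{2\kappa}{3}(a-1)\Bigl(a+\frac12\Bigr)=-\frac{\kappa}{3}(a-1)^2.
\end{equation}
The Omori--Yau principle now yields $\inf a=1$. On the other hand, by \eqref{moments},
\[
a^2(a-1)\geq\sum_{i\geq2}y_i^2(1-y_i)\geq(m-a^2)\bigl(1-\sqrt{m-1}\bigr).
\]
Letting $a\to1$, we conclude that $m=1$. Then $a\geq1$ and $\sum_iy_i^2=1$ force the eigenvalues of $Y$ to be $1,0,\dots,0$ at every point. By Lemma \ref{dictionary}, $S=\alpha_1$ and $M$ is $M_1$.
\end{proof}

This completes the proof of Theorem \ref{thmGLX}. The Open Problem requires one more step.

\begin{proof}[Proof of Theorem \ref{thm1}]
In view of Theorem \ref{thm2}, we may assume $S=\alpha_2$, that is, $m=2$. Lemma \ref{key} still gives $a\geq1$. If $a>1$ everywhere, then $b^2\leq2-a^2<1$, so \eqref{main} holds and $\Delta a<0$ on $M$. This is impossible at a minimum point of $a$. Hence $a=1$ at some point, and there $w=0$ by \eqref{moments}.

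The function $w=\tr Y^3-2$ is smooth and nonnegative. We have $y_i\leq\sqrt2$ and $\tr(Y^3-Y^4)=-|Y-Y^2|^2-w\leq0$. Thus \eqref{LapY} and \eqref{moments} give
\[
\Delta w=3\kappa\tr(Y^3-Y^4)+6\sum_{i,j,l}y_iY_{ijl}^2\leq6\sqrt2\,\kappa w.
\]
By the strong maximum principle \cite[Theorem 3.5]{GT}, a nonnegative solution of this inequality that vanishes at one point vanishes identically. So $\nabla Y=0$, and \eqref{LapY} gives $Y=Y^2$. Hence $Y$ is a projection of rank $2$, and $M$ is $M_2$ by Lemma \ref{dictionary}.
\end{proof}

\end{document}
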